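\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tg}{\widetilde{\mathfrak{g}}^{e}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbk}{\Bbbk}
\newcommand{\bz}{{\bar 0}}
\newcommand{\bo}{{\bar 1}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\gr}{gr}
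\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[The PBW theorem for finite $W$-superalgebras]
{The PBW theorem for finite $W$-superalgebras via Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B35. Secondary 17B50}

\begin{abstract}
We give a short proof of the PBW theorem of Zeng and Shu for the finite
$W$-superalgebra $U(\fg,e)$ attached to a basic Lie superalgebra $\fg$ and an
even nilpotent element $e$. Replacing the partial derivatives in Taylor's formula
by the operators that define Whittaker vectors, we obtain a unitriangular
operator on the generalized Gelfand--Graev module. Its inverse maps an explicit
polynomial superalgebra onto $U(\fg,e)$. One argument covers the complex field,
the reduced $W$-superalgebras in odd characteristic, and both parities of
$\dim\fg(-1)_\bo$, and it gives a formula for the generators. Its only tools are
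linear algebra and the PBW theorem for enveloping algebras.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection{}
Finite $W$-algebras originate in the work of Kostant \cite{Ko} and Lynch
\cite{Ly} on Whittaker vectors. Premet \cite{P} defined $U(\fg,e)$ for every
nilpotent element $e$ of a complex semisimple Lie algebra $\fg$ and proved its PBW
theorem: for the Kazhdan filtration, $\gr U(\fg,e)$ is the symmetric algebra of the
centralizer $\fg^e$. The difficult point is existence. One has to extend each
element of $\fg^e$, by adding lower terms, to a Whittaker vector in the
generalized Gelfand--Graev module.

Premet did this by counting dimensions in characteristic $p$ and lifting to
characteristic zero. Gan and Ginzburg \cite{GG} instead combined a product
decomposition along the Slodowy slice, a cohomology vanishing theorem and a
spectral sequence; see also \cite[\S3.2]{BGK}, and \cite{GT} for a modular version.
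Other approaches use the BRST complex \cite{DK} or deformation quantization
\cite{Lo}.

\subsection{}
For basic Lie superalgebras, Wang and Zhao \cite{WZ} introduced the reduced
$W$-superalgebras in odd characteristic. Zhao \cite{Zh} carried the method of
\cite{GG} over to the queer Lie superalgebras. Poletaeva and Serganova \cite{PS}
reduced the PBW theorem in the super case to the existence problem above. Zeng and
Shu \cite{ZS} proved the theorem for basic Lie superalgebras along Premet's lines,
and showed that an extra odd generator is needed when $\dim\fg(-1)_\bo$ is odd. Shu
and Xiao \cite{SX} later gave a second proof, based on an equivariant quantum
Darboux--Weinstein theorem for formal Poisson superalgebras.

\subsection{}
The aim of this paper is a direct proof of the theorem of Zeng and Shu. Let $\fg$ be
a basic Lie superalgebra over $\bbc$, let $e\in\fg_\bz$ be nilpotent, and let
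$\fg=\bigoplus_i\fg(i)$ be the Dynkin grading. In its graded form the theorem reads
as follows.

\begin{theorem}[{\cite[Theorem 0.1]{ZS}}]\label{main}
There is an isomorphism of graded superalgebras
\begin{itemize}
\item[(1)] $\gr U(\fg,e)\cong S(\fg^e)$, if $\dim\fg(-1)_\bo$ is even;
\item[(2)] $\gr U(\fg,e)\cong S(\fg^e)\otimes\bbc[\Theta]$, if $\dim\fg(-1)_\bo$ is odd.
\end{itemize}
In (2), $\bbc[\Theta]$ is an exterior algebra on one odd generator of Kazhdan
degree $1$.
\end{theorem}

We prove the precise version \cite[Theorem 4.5]{ZS}, which also describes the
generators, their commutators and their field of definition. The same proof gives
the modular version \cite[Theorem 3.7 and Remark 3.9]{ZS}. Both are contained in
Theorem \ref{PBW}.

Here is the idea. A PBW basis identifies the generalized Gelfand--Graev module with
a polynomial superalgebra in two sets of variables. The variables $Y$ are the
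expected generators, and the variables $Z$ are the remaining ones. The algebra
$U(\fg,e)$ is the joint kernel of operators $D_1,\dots,D_n$, where $D_i$ equals
$\partial/\partial Z_i$ up to lower terms. Put
\[
T\xi=\sum_{\bb}\frac{1}{\bb!}\,Z^{\bb}\,\big(D^{\bb}.\xi\big)\big|_{Z=0}.
\]
If $D_i$ were exactly $\partial/\partial Z_i$, then $T$ would be the identity, by
Taylor's formula. Hence $T$ is unitriangular, and so invertible. The $D_i$ generate
an enveloping algebra, and this shows at once that $\xi$ is killed by all $D_i$ if and
only if $T\xi$ does not involve $Z$. The generators are therefore $T^{-1}Y_k$.
No cohomology, group action, completion or change of characteristic is needed.

The closest earlier argument is Skryabin's proof of his category equivalence
\cite{Sk}; for super versions see \cite[\S5.1]{CC} and \cite[\S4.1]{CCS}. From it
we take the dual bases, the ordering of monomials by degree and then by decreasing
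length, and the idea of testing a vector against all the $D^\bb$. There the test takes
values in the space of Whittaker vectors, which for our module is the unknown
algebra $U(\fg,e)$. Our contribution is to let it take values in the known algebra of
polynomials in $Y$, so that triangularity itself produces the Whittaker vectors.
Lemma \ref{derivative} is a compact form of the computation behind the leading-term
lemmas of \cite[\S3]{P} and \cite[\S3]{ZS}. Describing generators through their
projection to the centralizer is also standard \cite{P,BGK,DKV}, and Taylor-type sums
are used for a related purpose in \cite[\S2]{SX}.

\subsection{}
Section \ref{prel} lists the facts about $\fg$ that we use, and Section \ref{defs}
contains the definitions. The operator $T$ is studied in Section \ref{taylor}, which is
the core of the paper. In Section \ref{structure} we read off the PBW theorem and the
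defining relations.

\subsection{}
The ground field $\bbf$ is either $\bbc$ or an algebraically closed field $\bbk$ of
characteristic $p>2$. Subspaces, commutators and derivations are understood in the
super sense. An element of $\fg$ is called \emph{homogeneous} if it lies in some
$\fg(i)_\bz$ or $\fg(i)_\bo$. For a tuple $\bb$ of non-negative integers we write
$|\bb|=\sum b_i$ and $\bb!=\prod b_i!$.

\section{Basic Lie superalgebras and their gradings}\label{prel}

\subsection{Gradings}
Let $\fg$ be a basic Lie superalgebra over $\bbf$, the case $\mathfrak{gl}(m|n)$
included. Over $\bbk$ we impose the restrictions on $p$ from \cite[Table 1]{WZ}; then
$\fg$ is a restricted Lie superalgebra. Fix an even non-degenerate supersymmetric
invariant form $(\cdot,\cdot)$ on $\fg$ and a nilpotent element $e\in\fg_\bz$. Fix also a
Lie superalgebra grading $\fg=\bigoplus_{i\in\bbz}\fg(i)$ such that
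\begin{itemize}
\item[(G1)] $e\in\fg(2)$, and $(\fg(i),\fg(j))=0$ unless $i+j=0$;
\item[(G2)] $\fg^e\subseteq\bigoplus_{i\geqslant0}\fg(i)$;
\item[(G3)] if $\bbf=\bbk$, then $x^{[p]}\in\fg(pi)$ for all $x\in\fg(i)_\bz$.
\end{itemize}
Over $\bbc$ the Dynkin grading, given by $\ad h$ for an $\mathfrak{sl}_2$-triple
$(e,h,f)$, has these properties by $\mathfrak{sl}_2$-theory. Over $\bbk$, a grading
satisfying (G1) and (G2) is provided by \cite[Theorem 3.1]{WZ}. It is the weight
decomposition for a cocharacter of the even group, so (G3) holds too. The modular
gradings in \cite{ZS} also satisfy (G1)--(G3).

We use nothing about $\fg$ beyond the form and (G1)--(G3). In particular, over
$\bbc$ the parameter of $D(2,1;a)$ need not be algebraic.

Put $\chi=(e,\cdot)$. This functional vanishes on $\fg_\bo$ and on $\fg(i)$ for
$i\neq-2$.

\subsection{Enveloping algebras}\label{env}
Over $\bbc$ put $U=U(\fg)$. Over $\bbk$, choose $\eta\in\fg_\bz^*$ and let
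$U=U_\eta(\fg)$ be the quotient of $U(\fg)$ by the relations
$x^p=x^{[p]}+\eta(x)^p$ for $x\in\fg_\bz$.

Call a tuple of exponents \emph{allowed} if the exponent of each odd variable is at
most $1$ and, when $\bbf=\bbk$, the exponent of each even variable is less than $p$.
Then $\bb!\neq0$ in $\bbf$ for every allowed $\bb$. The classical PBW theorem says
that, for any ordered homogeneous basis of $\fg$, the ordered monomials with allowed
exponents form a basis of $U$ (see \cite[\S2.3]{WZ} for $U_\eta(\fg)$). The same holds
for any subalgebra of $\fg$, assumed restricted if $\bbf=\bbk$.

\section{Finite $W$-superalgebras and reduced $W$-superalgebras}\label{defs}

\subsection{The subalgebra $\fm$ and dual bases}\label{bases}
Consider the form $\langle x,y\rangle=\chi([x,y])=([e,x],y)$ on $\fg$. Its radical is
$\fg^e$, and it pairs $\fg(i)$ only with $\fg(-2-i)$. By (G2) it is non-degenerate on
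$\fg(-1)$; it is symplectic on $\fg(-1)_\bz$ and symmetric on $\fg(-1)_\bo$. Choose a
maximal isotropic subspace $\fg(-1)'\subseteq\fg(-1)$, and put
\[
\fm=\fg(-1)'\oplus\bigoplus_{i\leqslant-2}\fg(i),\qquad \sfr=\dim\fg(-1)_\bo .
\]
If $\sfr$ is even, then $\fg(-1)'$ is its own orthogonal in $\fg(-1)$, and we put
$\tg=\fg^e$. If $\sfr$ is odd, that orthogonal is $\fg(-1)'\oplus\bbf v$ for an odd
vector $v$ with $\langle v,v\rangle=1$, and we put $\tg=\fg^e\oplus\bbf v$.

Let $Y_1,\dots,Y_l$ and $Y_{l+1},\dots,Y_{l+q}$ be homogeneous bases of $\fg^e_\bz$ and
$\fg^e_\bo$. If $\sfr$ is even put $q'=q$. If $\sfr$ is odd put $q'=q+1$ and
$Y_{l+q+1}=v$. Let $Z_1,\dots,Z_n$ be homogeneous elements forming a basis of a
complement to $\fm\oplus\tg$ in $\fg$. Define integers $m_k\geqslant-1$ and
$d_i\geqslant1$ by $Y_k\in\fg(m_k)$ and $Z_i\in\fg(d_i-2)$.

\begin{lemma}\label{dual}
We have $\chi([\fm,\fm])=0$, and there is a basis $A_1,\dots,A_n$ of $\fm$ with
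\[
\chi([A_i,Z_j])=\delta_{ij},\qquad \chi([A_i,Y_k])=0 .
\]
The element $A_i$ lies in $\fg(-d_i)$ and has the parity of $Z_i$.
\end{lemma}

\begin{proof}
We compute the orthogonal of $\fm$ for $\langle\cdot,\cdot\rangle$ degree by degree. It
contains $\fg(i)$ for $i\leqslant-2$. For $i\geqslant0$ it meets $\fg(i)$ in
$\fg^e\cap\fg(i)$, because $\fg(-2-i)\subseteq\fm$. Its part in $\fg(-1)$ was described
above. So the orthogonal is $\fm\oplus\tg$. As $\fm$ meets the radical $\fg^e$ trivially,
$\fm$ is paired perfectly with the span of the $Z_j$. Take the dual basis.
\end{proof}

\subsection{The superalgebra $W$}
Over $\bbk$ we assume from now on that $\eta$ agrees with $\chi$ on $\fm_\bz$. By (G3),
$\fm$ is then a restricted subalgebra, and $\chi(a^{[p]})=0$ for homogeneous
$a\in\fm_\bz$. So over either field $\chi$ extends to a character of the subalgebra
$U_\fm\subseteq U$ generated by $\fm$. Let $\bbf1_\chi$ be the corresponding
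$U_\fm$-module. The generalized Gelfand--Graev module is
\[
Q=U\otimes_{U_\fm}\bbf1_\chi .
\]
We write $u.\xi$ for the action of $u\in U$ on $\xi\in Q$.

\begin{defn}
The superalgebra $(\End_UQ)^{\mathrm{op}}$ is the \emph{finite $W$-superalgebra}
$U(\fg,e)$ if $\bbf=\bbc$, and the \emph{reduced $W$-superalgebra} $U_\eta(\fg,e)$ if
$\bbf=\bbk$.
\end{defn}

Put $D_i=A_i-\chi(A_i)\in U_\fm$. By Frobenius reciprocity, evaluation at $1_\chi$
identifies this superalgebra with the space of Whittaker vectors
\[
W=\{w\in Q\mid D_i.w=0\text{ for }1\leqslant i\leqslant n\}.
\]
Its product, which we denote by $*$, is given by $(u.1_\chi)*w=u.w$ whenever
$u.1_\chi$ and $w$ lie in $W$.

\subsection{The Kazhdan filtration}
List the $Y_k$ and $Z_i$ together, in any order, as $X_1,\dots,X_N$. The vectors
$X_1^{a_1}\cdots X_N^{a_N}.1_\chi$ with $\ba$ allowed form a basis of $Q$. Let $S$ be the
free supercommutative algebra on $X_1,\dots,X_N$; over $\bbk$, divide it by the $p$-th
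powers of the even variables. The monomials $X^\ba=X_1^{a_1}\cdots X_N^{a_N}$ with $\ba$
allowed form a basis of $S$.

\emph{We identify $Q$ with $S$ by means of these two bases.} A product of elements of
$Q$ written without $*$ is taken in $S$. Let $V\subseteq S$ be the subalgebra generated
by the $Y_k$, and let $\pi\colon S\to V$ be the algebra homomorphism that fixes every
$Y_k$ and kills every $Z_i$.

By the \emph{degree} of $x\in\fg(i)$ we always mean its Kazhdan degree $i+2$. Thus
$\deg Y_k=m_k+2$ and $\deg Z_i=d_i$, and $S$ is graded with all variables in positive
degree. The \emph{length} of $X^\ba$ is $|\ba|$. For $d,r\in\bbz$ put
\[
\F_{d,r}=\operatorname{span}\{X^\ba\mid \deg X^\ba<d,\ \text{ or }\
\deg X^\ba=d\text{ and }|\ba|\geqslant r\},\qquad \F_d=\F_{d,0}.
\]
The $\F_d$ form the Kazhdan filtration of $Q$, and $\gr W$ refers to the induced
filtration $W\cap\F_d$. Clearly $\pi$ preserves each $\F_{d,r}$, and
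\begin{equation}\label{filt}
\F_{d,r}\,\F_{d',r'}\subseteq\F_{d+d',r+r'},\qquad
\F_{d,r}=\F_{d-1}\ \text{ if } r>d,\qquad \F_d=0\ \text{ if } d<0 .
\end{equation}

Call a linear endomorphism $\phi$ of $S$ \emph{unitriangular} if $\phi-1$ maps
$\F_{d,r}$ into $\F_{d,r+1}$ for all $d,r$. By \eqref{filt}, $1-\phi$ is then locally
nilpotent. So $\phi$ is invertible, and $\phi^{-1}=\sum_{j\geqslant0}(1-\phi)^j$ is
unitriangular as well. The same applies to endomorphisms of $V$, with the subspaces
$V\cap\F_{d,r}$.

\section{Whittaker vectors and Taylor's formula}\label{taylor}

\subsection{Leading terms}
Define a linear map $\sigma\colon\fg\to S$ by $\sigma(X_i)=X_i$ and $\sigma(a)=\chi(a)$
for $a\in\fm$. It preserves parity and degree. Since $\chi(X_i)=0$, the element
$\sigma(x)$ is the constant $\chi(x)$ plus a linear combination of the variables.

\begin{lemma}\label{word}
Let $x_1,\dots,x_r\in\fg$ be homogeneous, with degrees adding up to $d$. Then
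\[
x_1\cdots x_r.1_\chi\equiv\sigma(x_1)\cdots\sigma(x_r)\pmod{\F_{d-1}}.
\]
In particular, $x_1\cdots x_r.1_\chi\in\F_d$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. We may assume that each $x_j$
belongs to the ordered basis $X_1,\dots,X_N,A_1,\dots,A_n$. Exchanging two adjacent
letters multiplies both sides by the same sign, except for a commutator term on the
left. That term comes from a shorter word of degree $d-2$, so it lies in $\F_{d-2}$.
Hence we may assume that the word is ordered.

Suppose that $x_r\in\fm$. If $\chi(x_r)=0$, both sides vanish. Otherwise $\deg x_r=0$,
and we apply the induction hypothesis to $x_1\cdots x_{r-1}$.

In the remaining case the word is $X_1^{a_1}\cdots X_N^{a_N}$. If $\ba$ is allowed, the two
sides are equal. If not, the right side is zero. On the left we can then substitute
$X^2=\frac12[X,X]$ for an odd letter $X$, or $X^p=X^{[p]}+\eta(X)^p$ for an even one.
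This gives shorter words of smaller degree, by (G3) and $\deg X>0$. So the left side
lies in $\F_{d-1}$.
\end{proof}

Let $\partial_i$ be the left partial derivative of $S$ with respect to $Z_i$. It maps
$\F_{d,r}$ into $\F_{d-d_i,r-1}$.

\begin{lemma}\label{derivative}
The operator $D_i-\partial_i$ maps $\F_{d,r}$ into $\F_{d-d_i,r}$.
\end{lemma}

\begin{proof}
Let $M=x_1\cdots x_r$ be a basis monomial of degree $d$, where each $x_j$ is one of the
variables. As $A_i.1_\chi=\chi(A_i)1_\chi$, we have $D_i.M=[A_i,x_1\cdots x_r].1_\chi$.
Expand the commutator by the Leibniz rule. Each resulting word has degree $d-d_i$, so
Lemma \ref{word} gives
\[
D_i.M\equiv\sum_{j=1}^r\pm\,x_1\cdots x_{j-1}\,\sigma([A_i,x_j])\,x_{j+1}\cdots x_r
\pmod{\F_{d-d_i-1}},
\]
with the signs of a derivation that has the parity of $Z_i$. By Lemma \ref{dual}, the
constant term of $\sigma([A_i,x_j])$ is $\partial_ix_j$. Hence the constant terms
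contribute exactly $\partial_iM$. The linear terms contribute monomials of degree $d-d_i$
and length $r$. Thus $D_i.M-\partial_iM\in\F_{d-d_i,r}$, which implies the lemma.
\end{proof}

\subsection{The Taylor operator}
For a tuple $\bb=(b_1,\dots,b_n)$ of allowed exponents for $Z_1,\dots,Z_n$, put
\[
Z^\bb=Z_1^{b_1}\cdots Z_n^{b_n},\qquad
\partial^\bb=\partial_n^{b_n}\cdots\partial_1^{b_1},\qquad
D^\bb=D_n^{b_n}\cdots D_1^{b_1}.
\]
All sums over $\bb$ or $\bc$ below run over such tuples. Every element of $S$ is uniquely
a sum $\sum_\bc Z^\bc y_\bc$ with $y_\bc\in V$. For $y\in V$ we have
$\pi(\partial^\bb(Z^\bc y))=\delta_{\bb,\bc}\,\bb!\,y$. This gives Taylor's formula
\begin{equation}\label{Taylor}
\xi=\sum_\bb\frac1{\bb!}\,Z^\bb\,\pi(\partial^\bb\xi)\qquad(\xi\in S).
\end{equation}
Define a parity-preserving linear map $T\colon Q\to Q$ by
\begin{equation}\label{defT}
T\xi=\sum_\bb\frac1{\bb!}\,Z^\bb\,\pi(D^\bb.\xi).
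\end{equation}
The sum is finite, because $D^\bb$ lowers the Kazhdan filtration by $\deg Z^\bb$.

\begin{prop}\label{uni}
The operator $T$ is unitriangular.
\end{prop}

\begin{proof}
By Lemma \ref{derivative}, both $D_i$ and $\partial_i$ map $\F_{d,r}$ into
$\F_{d-d_i,r-1}$, and their difference maps it into $\F_{d-d_i,r}$. Replacing the factors
of $D^\bb$ by those of $\partial^\bb$ one at a time, we find
\[
(D^\bb-\partial^\bb)\,\F_{d,r}\subseteq\F_{d-\deg Z^\bb,\;r-|\bb|+1}.
\]
Apply $\pi$ and multiply by $Z^\bb$. By \eqref{filt} the result lies in $\F_{d,r+1}$.
Now subtract \eqref{Taylor} from \eqref{defT}.
\end{proof}

\subsection{The construction of Whittaker vectors}

\begin{theorem}\label{key}
We have $W=T^{-1}(V)$. The projection $\pi$ restricts to a bijection $W\to V$, whose
inverse is $T^{-1}|_V$. It maps $W\cap\F_{d,r}$ onto $V\cap\F_{d,r}$ for all $d,r$.
\end{theorem}

\begin{proof}
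If $w\in W$, only the term $\bb=0$ survives in \eqref{defT}, so $Tw=\pi(w)\in V$.

Conversely, let $T\xi\in V$. This means that $\pi(D^\bc.\xi)=0$ for all $\bc\neq0$. By the
PBW theorem for $\fm$, the $D^\bc$ form a basis of $U_\fm$. So for any $\bb$ and $i$ we can
write
\[
D^\bb D_i=\sum_\bc\mu_\bc D^\bc ,\qquad\mu_\bc\in\bbf .
\]
Applying both sides to $1_\chi$ shows that $\mu_0=0$. Therefore $\pi(D^\bb D_i.\xi)=0$ for
every $\bb$, that is, $T(D_i.\xi)=0$. Since $T$ is injective, $D_i.\xi=0$ for all $i$.
Thus $\xi\in W$.

The remaining assertions follow, because $T$ agrees with $\pi$ on $W$ and is bijective on
each $\F_{d,r}$ by Proposition \ref{uni}.
\end{proof}

\section{The structure of finite $W$-superalgebras}\label{structure}

\subsection{The PBW theorem}
Recall that $W$ is $U(\fg,e)$ over $\bbc$ and $U_\eta(\fg,e)$ over $\bbk$. Given elements
$\Theta_1,\dots,\Theta_{l+q'}$ of $W$ and allowed exponents $\ba$ for the $Y_k$, let
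$\Theta^\ba$ denote the ordered product $\Theta_1^{a_1}*\cdots*\Theta_{l+q'}^{a_{l+q'}}$,
with all powers taken in $W$. We assign to it the degree and the length of
$Y^\ba=Y_1^{a_1}\cdots Y_{l+q'}^{a_{l+q'}}$.

\begin{theorem}\label{PBW}
Over either field, and for either parity of $\sfr$, the following hold.
\begin{itemize}
\item[(1)] For $1\leqslant k\leqslant l+q'$ there is a unique $\Theta_k\in W$ such that every
monomial occurring in $\Theta_k-Y_k$ involves some $Z_i$. It is given by the finite sum
\[
\Theta_k=\sum_{j\geqslant0}(1-T)^j\,Y_k
\]
and has the parity of $Y_k$. Every monomial in $\Theta_k-Y_k$ either has degree $m_k+2$ and
length at least $2$, or has degree less than $m_k+2$. If $\sfr$ is odd, then
$\Theta_{l+q+1}=v.1_\chi$.

\item[(2)] The monomials $\Theta^\ba$ with $\ba$ allowed form a basis of $W$. Those of degree
at most $d$ form a basis of $W\cap\F_d$.

\item[(3)] The map $\pi$ induces an isomorphism of graded superalgebras $\gr W\cong V$ that
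sends $\gr\Theta_k$ to $Y_k$. Over $\bbc$, therefore, $\gr W$ is the polynomial superalgebra
on the elements $\gr\Theta_k$, of degrees $m_k+2$. Over $\bbk$ it is the corresponding
truncated polynomial superalgebra.

\item[(4)] For all $i,j$ we have $[\Theta_i,\Theta_j]=P_{ij}(\Theta)$, where $P_{ij}(\Theta)$ is
a linear combination of monomials $\Theta^\ba$ of degree at most $m_i+m_j+2$. If
$i,j\leqslant l+q$ and $[Y_i,Y_j]=\sum_{k=1}^{l+q}\alpha_{ij}^kY_k$ in $\fg^e$, then
\[
[\Theta_i,\Theta_j]\equiv\sum_{k=1}^{l+q}\alpha_{ij}^k\Theta_k+q_{ij}(\Theta)
\pmod{W\cap\F_{m_i+m_j+1}},
\]
where the polynomial $q_{ij}$ has no constant or linear terms.

\item[(5)] If $\sfr$ is odd, then $[\Theta_{l+q+1},\Theta_{l+q+1}]=1$, and the monomials in
$P_{i,l+q+1}$ and $P_{l+q+1,i}$ have degree at most $m_i+1$.

\item[(6)] Let $\bbf=\bbc$ and let $K$ be a subfield, for instance $\bbq$. Suppose that $\fg$
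has a $K$-form that contains $X_1,\dots,X_N$ and a basis of $\fm$, and on which $\chi$ takes
values in $K$. Then all coefficients of the $\Theta_k$, $P_{ij}$ and $q_{ij}$ lie in $K$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) The condition on $\Theta_k$ says that $\pi(\Theta_k)=Y_k$. By Theorem \ref{key} its unique
solution in $W$ is $T^{-1}Y_k$. Since $T^{-1}$ preserves parity and is unitriangular,
$\Theta_k$ has the parity of $Y_k$, and
\begin{equation}\label{lead}
\Theta_k\in Y_k+\F_{m_k+2,\,2}.
\end{equation}
If $\sfr$ is odd, then $[A_i,v]\in\fm$, so $D_iv.1_\chi=\chi([A_i,v])1_\chi=0$. Hence
$v.1_\chi\in W$, and it equals $\Theta_{l+q+1}$ by uniqueness.

(2) For $w\in W$, let $\widehat w\in U$ be the combination of ordered monomials in the $X_i$
with $\widehat w.1_\chi=w$. Then $w*w'=\widehat w\,\widehat{w'}.1_\chi$, so Lemma \ref{word}
gives
\begin{equation}\label{mult}
w*w'\equiv ww'\pmod{\F_{d+d'-1}}\qquad(w\in W\cap\F_d,\ w'\in W\cap\F_{d'}).
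\end{equation}
By \eqref{filt}, \eqref{lead} and \eqref{mult}, we have
$\Theta^\ba\in Y^\ba+\F_{\deg Y^\ba,\,|\ba|+1}$. Hence the linear map $V\to V$,
$Y^\ba\mapsto\pi(\Theta^\ba)$, is unitriangular. With Theorem \ref{key} this shows that
\begin{equation}\label{basis}
\{\Theta^\ba\mid \ba\text{ allowed},\ Y^\ba\in\F_{d,r}\}\ \text{ is a basis of }\ W\cap\F_{d,r}
\end{equation}
for all $d,r$. The case $r=0$ gives (2).

(3) The induced map $\gr W\to V$ is bijective by Theorem \ref{key}. It is multiplicative by
\eqref{mult}, since $\pi$ is a homomorphism of graded algebras.

(4) Let $M=x_1\cdots x_r$ and $M'=x'_1\cdots x'_s$ be ordered monomials in the $X_i$, of degrees
$d$ and $d'$. Their commutator in $U$ is a signed sum of words of degree $d+d'-2$. Each word
consists of one bracket $[x_a,x'_b]$ and the other $r+s-2$ letters. By Lemma \ref{word},
\begin{equation}\label{comm}
[M,M'].1_\chi\equiv\sum_{a,b}\pm\,\sigma([x_a,x'_b])\prod_{c\neq a}x_c\prod_{c\neq b}x'_c
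\pmod{\F_{d+d'-3}}.
\end{equation}
This lies in $\F_{d+d'-2}$. As
$[\Theta_i,\Theta_j]=[\widehat\Theta_i,\widehat\Theta_j].1_\chi$, the first assertion follows
from (2).

If $r,s\geqslant2$, then \eqref{comm} lies in $\F_{d+d'-2,\,2}$. The same is true if one
monomial is a single letter from $\fg^e$ and the other has length at least $2$. Indeed,
$\chi([\fg^e,\fg])=0$, so in that case no $\sigma([x_a,x'_b])$ has a constant term. For
$i,j\leqslant l+q$, therefore, \eqref{lead} gives
\[
[\Theta_i,\Theta_j]\equiv[Y_i,Y_j].1_\chi\equiv\sum_k\alpha_{ij}^k\Theta_k
\pmod{\F_{m_i+m_j+2,\,2}}.
\]
Here we used that $\alpha_{ij}^k\neq0$ forces $m_k=m_i+m_j$. By \eqref{basis}, the difference
of the two outer terms is a combination of monomials $\Theta^\ba$ that have length at least $2$
or degree at most $m_i+m_j+1$. This is the second assertion.

(5) We have $[v,v].1_\chi=\langle v,v\rangle1_\chi=1_\chi$. The degree bound is (4) with
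$m_{l+q+1}=-1$.

(6) The dual basis $A_1,\dots,A_n$ lies in the $K$-form $\fg_K$. By the PBW theorem for
$\fg_K$, the $K$-span $S_K$ of the monomials is stable under $\fg_K$. So $T$ and $T^{-1}$
preserve $S_K$, and $\Theta_k\in S_K$. Moreover $W\cap S_K$ is closed under $*$, and the
unitriangular map in the proof of (2) is defined over $K$. Hence every element of
$W\cap S_K$ is a $K$-linear combination of the $\Theta^\ba$.
\end{proof}

\begin{corollary}[{\cite[Theorem 4.7]{ZS}}]
Over $\bbc$, the relations $[\Theta_i,\Theta_j]=P_{ij}(\Theta)$ for
$1\leqslant i,j\leqslant l+q'$ are defining relations for $U(\fg,e)$.
\end{corollary}

\begin{proof}
Consider the superalgebra defined by these generators and relations, and give $\Theta_k$ the
positive degree $m_k+2$. Modulo words of smaller degree, the relations let us exchange two
adjacent letters up to sign, and discard any word containing the square of an odd letter. By
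induction on the degree, the allowed ordered monomials span this superalgebra. Their images in
$U(\fg,e)$ form a basis by Theorem \ref{PBW}(2).
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Over $\bbc$ we have $V=S(\tg)$. This is $S(\fg^e)$ if $\sfr$ is even, and
$S(\fg^e)\otimes\bigwedge(\bbc v)$ with $\deg v=1$ if $\sfr$ is odd. Now apply
Theorem \ref{PBW}(3). \qed

\subsection{The extra odd generator}
To compare with \cite{ZS}, take for $X_1,\dots,X_N$ their ordered basis $x_i,y_j,u_i,v_j$. Then
Theorem \ref{PBW}(1) is their normalization of the generators. In \cite[Theorem 4.5(5)]{ZS} the
degrees in $P_{i,l+q+1}$ are said to be ``less than'' $m_i+1$. The next example shows that for
these generators the phrase must be read as ``at most''. Remark \ref{commuting} gives
generators for which the strict bound holds.

\begin{example}
Let $\fg=\mathfrak{osp}(1|2)$ over $\bbc$, with $e$ regular and $(e,f)=1$. Then $\fm=\bbc f$, and
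we may take $(Y_1,Y_2,Y_3)=(e,[e,v],v)$ and $Z_1=h$, with $h$ placed before $v$. Here
$D_1=\frac12(f-1)$, and
\[
Te=e-\tfrac14h^2,\qquad T(h^2)=h^2+2h,\qquad Th=h .
\]
Hence $\Theta_1=T^{-1}e=e+\frac14h^2-\frac12h$. It follows that
$[\Theta_1,\Theta_3]=[e,v]-\frac12hv+\frac14v$, which has degree exactly $3=m_1+1$.
\end{example}

\begin{rem}\label{commuting}
Let $\sfr$ be odd and write $\Theta=\Theta_{l+q+1}$. For $k\leqslant l+q$ put
\[
\Theta'_k=\Theta_k-\Theta*[\Theta,\Theta_k].
\]
Since $[\Theta,\Theta]=1$, we have $(\ad\Theta)^2=0$, and so $[\Theta,\Theta'_k]=0$. Also
$[\Theta,\Theta_k]\in\F_{m_k+1}=\F_{m_k+1,1}$, because $m_k+1>0$. By \eqref{mult}, $\Theta'_k$
therefore satisfies \eqref{lead}. This condition and the parity were the only properties of
$\Theta_k$ used to prove (2) and (4). So those statements hold for
$\Theta'_1,\dots,\Theta'_{l+q},\Theta$ as well, and now $P_{k,l+q+1}=0$ for all
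$k\leqslant l+q$.
\end{rem}

\begin{thebibliography}{DKV}

\bibitem[BGK]{BGK} J. Brundan, S. M. Goodwin and A. Kleshchev,
\emph{Highest weight theory for finite $W$-algebras},
Int. Math. Res. Not. (2008), Art. ID rnn051.

\bibitem[CC]{CC} C.-W. Chen and S.-J. Cheng,
\emph{Whittaker categories of quasi-reductive Lie superalgebras and principal finite
$W$-superalgebras}, arXiv:2305.05550.

\bibitem[CCS]{CCS} C.-W. Chen, S.-J. Cheng and U. R. Suh,
\emph{Whittaker modules of central extensions of Takiff superalgebras and finite
supersymmetric $W$-algebras}, arXiv:2410.22819.

\bibitem[DK]{DK} A. De Sole and V. G. Kac,
\emph{Finite vs affine $W$-algebras}, Jpn. J. Math. \textbf{1} (2006), 137--261.

\bibitem[DKV]{DKV} A. De Sole, V. G. Kac and D. Valeri,
\emph{Structure of classical (finite and affine) $W$-algebras}, arXiv:1404.0715.

\bibitem[GG]{GG} W. L. Gan and V. Ginzburg,
\emph{Quantization of Slodowy slices}, Int. Math. Res. Not. (2002), 243--255.

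\bibitem[GT]{GT} S. M. Goodwin and L. W. Topley,
\emph{Modular finite $W$-algebras}, arXiv:1705.06223.

\bibitem[Ko]{Ko} B. Kostant,
\emph{On Whittaker vectors and representation theory},
Invent. Math. \textbf{48} (1978), 101--184.

\bibitem[Lo]{Lo} I. Losev,
\emph{Quantized symplectic actions and $W$-algebras},
J. Amer. Math. Soc. \textbf{23} (2010), 35--59.

\bibitem[Ly]{Ly} T. E. Lynch,
\emph{Generalized Whittaker vectors and representation theory}, Ph.D. thesis, MIT, 1979.

\bibitem[PS]{PS} E. Poletaeva and V. Serganova,
\emph{On Kostant's theorem for the Lie superalgebra $Q(n)$},
Adv. Math. \textbf{300} (2016), 320--359.

\bibitem[P]{P} A. Premet,
\emph{Special transverse slices and their enveloping algebras},
Adv. Math. \textbf{170} (2002), 1--55.

\bibitem[SX]{SX} B. Shu and H. Xiao,
\emph{Super formal Darboux--Weinstein theorem and finite $W$-superalgebras},
J. Algebra \textbf{550} (2020), 242--265.

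\bibitem[Sk]{Sk} S. Skryabin, \emph{A category equivalence}, appendix to \cite{P}.

\bibitem[WZ]{WZ} W. Wang and L. Zhao,
\emph{Representations of Lie superalgebras in prime characteristic I},
Proc. Lond. Math. Soc. \textbf{99} (2009), 145--167.

\bibitem[ZS]{ZS} Y. Zeng and B. Shu,
\emph{Finite $W$-superalgebras for basic Lie superalgebras},
J. Algebra \textbf{438} (2015), 188--234; arXiv:1412.6801.

\bibitem[Zh]{Zh} L. Zhao,
\emph{Finite $W$-superalgebras for queer Lie superalgebras}, arXiv:1012.2326.

\end{thebibliography}
\end{document}
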